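\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\fM{\mathfrak M}
\def\fK{\mathfrak K}
\def\supp{\operatorname{supp}}
\def\eps{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Optimal conditions on the memory term]{Optimal conditions on the memory term for the maximal regularity of abstract integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

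\begin{abstract}
We characterize the maximal regularity of an abstract second-order equation with memory in Banach function spaces and in the Besov and Triebel--Lizorkin scales built on them. Kr\'ol's theorem for this equation requires Mihlin conditions of order two and three on the symbol of the memory term. We show that every order $\gamma>1$ suffices, that $\gamma=1$ suffices exactly when the underlying Banach space has nontrivial type, and that no order $\gamma<1$ does. We also prove the converse implications, and we give a necessary and sufficient condition for the extrapolation of $L^p$-maximal regularity under a weak integrability assumption, which cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction with the main results}

Since the work of Amann \cite{Am97} on Besov spaces and of Weis \cite{We01} on Lebesgue spaces, maximal regularity has been studied largely by means of operator-valued Fourier multipliers. One recurring phenomenon is extrapolation: an estimate in a single space $L^p$ persists in a much larger family of spaces; see, e.g., \cite{ChFi14,FHL20}. Kr\'ol \cite{Kr22} established it for the problem
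\begin{equation}\label{P}
\partial P\partial u+B\partial u+Au+c\ast u=f\quad\text{in }\cS'(\R;X).
\end{equation}
Here $A,B,P$ are closed operators on a Banach space $X$ with $Y:=D_A\hookrightarrow D_B,D_P$, and $c$ is the inverse Fourier transform of a bounded function $\hat c:\dot\R\to\cL(Y,X)$, where $\dot\R:=\R\setminus\{0\}$. In this paper we determine how much has to be assumed about $c$.

Put $b(\tau):=-\tau^2P+i\tau B+A+\hat c(\tau)$. The natural resolvent condition is
\begin{equation}\tag{R}
\begin{gathered}
a(\tau):=b(\tau)^{-1}\in\cL(X,Y)\text{ exists for every }\tau\neq0,\text{ and}\\
m(\tau):=\big(a(\tau),\,i\tau Ba(\tau),\,-\tau^2Pa(\tau)\big)\in\cL(X,Y\times X\times X)\text{ is bounded.}
\end{gathered}
\end{equation}
For $\gamma>0$ we write $\hat c\in\fM_\gamma$ if the functions $\hat c(\lambda\,\cdot)$, $\lambda\neq0$, are bounded in $C^\gamma([\frac12,2])$. For integer $\gamma$ this is Mihlin's condition of order $\gamma$. We call $\hat c$ \emph{H\"older at the origin} if $\|\hat c(\tau)-\hat c(0)\|\le C|\tau|^\kappa$ for some operator $\hat c(0)$ and some $\kappa>0$. A Banach function space $\Phi$ is \emph{admissible} if the Hardy--Littlewood operator $M$ is bounded on $\Phi$ and on its dual $\Phi'$.

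The main result of \cite{Kr22}, Theorem 5.4 there, has two parts, both for admissible $\Phi$. First, (R) implies maximal regularity in the Besov spaces $B^{s,q}_\Phi$ if $\hat c$ satisfies an inhomogeneous form of $\fM_2$, which makes it Lipschitz at the origin. Second, if $\hat c\in\fM_3$ and $b(\tau)$ is invertible for $\tau\ne0$, then $L^p$-maximal regularity extrapolates to $\Phi$, to $B^{s,q}_\Phi$, and to the Triebel--Lizorkin spaces $F^{s,q}_\Phi$ with $1<q<\infty$. A first-order condition is treated only for UMD spaces and in its $R$-bounded form \cite[Corollary 5.5]{Kr22}.

In terms of Mihlin conditions, our main results, Theorems \ref{main} and \ref{sharp}, read as follows.

\smallskip
{\it Let $\hat c\in\fM_\gamma$, where either $\gamma>1$, or $\gamma=1$ and $X$ has nontrivial type.
\begin{itemize}
\item[(i)] The problem \eqref{P} has $\Phi$-maximal regularity for one admissible $\Phi$ if and only if {\rm(R)} holds and $m$ is an $L^2$-multiplier. In that case it has maximal regularity in $\Phi$, $B^{s,q}_\Phi$ and $F^{s,q}_\Phi$ for all admissible $\Phi$, all $s\in\R$ and all $q\in[1,\infty]$.
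\item[(ii)] If $\hat c$ is H\"older at the origin, then maximal regularity in any one of these Besov or Triebel--Lizorkin spaces is equivalent to {\rm(R)}. In the Besov case it is enough that $M$ be bounded on $\Phi$ or on $\Phi'$.
\end{itemize}
For every $X\ne\{0\}$ and every other $\gamma>0$, at least one of these two statements is false.}
\smallskip

Thus the order of smoothness is optimal for each individual Banach space. Moreover, the invertibility of $b(\tau)$ is now a conclusion, extrapolation may start from any admissible space, and the endpoints $q=1,\infty$ in $F^{s,q}_\Phi$ and $\Phi=L^1,L^\infty$ in $B^{s,q}_\Phi$ are included. For scalar memory kernels, $\gamma=1$ suffices in every Banach space (Corollary \ref{cor}). For operator-valued kernels it does not: we construct an equation on a reflexive space, with $\hat c\in C^1_c$, that has $L^p$-maximal regularity for $p=2$ and for no other $p\in(1,\infty)$.

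The proof does not differentiate $b^{-1}$. We replace smoothness by two conditions on the kernels of the dyadic parts of a symbol, an integrability condition (K1) and a size condition (K2), and we show that they survive inversion. Under (K1), the appropriate form of (K2) is necessary and sufficient for extrapolation (Theorem \ref{criterion}). One might hope to dispense with (K1) and to assume only that $u\mapsto c\ast u$ is bounded on all admissible spaces. We show that this is false, even in Hilbert space.

Several ingredients are known. The use of Fourier type to obtain strong integrability of kernels is due to Girardi and Weis \cite{GW03}, and its role for first-order conditions on H\"older spaces appears in \cite{ABB04}. Multiplier extrapolation with smoothness tied to Fourier type is studied in \cite{RV16} without weights and in \cite{FHL20} with weights. Our sharp function estimates go back to Kurtz and Wheeden \cite{KW79}, and our inversion lemma adapts Wiener's localization argument; cf.\ \cite{BP42}. From \cite{Kr22} we take the function spaces and the use of the Rubio de Francia algorithm. The necessity of the invertibility of $b(\tau)$ was known for $L^p$ and special forms of $c$ \cite{ApKe20}. The periodic problem is treated in \cite{KrSa23} under higher order Marcinkiewicz conditions. The recent multiplier theorems of \cite{DLV26} go in a different direction: they allow discontinuous symbols, on intermediate UMD spaces and for restricted classes of weights.

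Section \ref{spaces} collects facts on function spaces. Section \ref{symbols} introduces the kernel conditions and proves the inversion lemma, and Section \ref{extra} contains the multiplier results. They are applied to \eqref{P} in Section \ref{mr}. The counterexamples are given in Section \ref{cases}.

\section{Function spaces}\label{spaces}

All Banach spaces are complex. A Banach function space $\Phi$ is a Banach order ideal of measurable functions on $\R$ with the Fatou property, such that the indicators of bounded intervals belong to $\Phi$ and to the K\"othe dual $\Phi'$. Then $\Phi''=\Phi$ isometrically. We write $\Phi(X)$ for the $X$-valued space, $\av g_I$ for the mean of $g$ over an interval $I$, and $M_\rho g:=(M|g|^\rho)^{1/\rho}$. The spaces $L^p_w$ with $1<p<\infty$ and $w\in A_p$ are admissible.

Fix $\psi\in\cD$ with $\psi=1$ on $[-1,1]$ and $\supp\psi\subset[-2,2]$. Put $\varphi:=\psi-\psi(2\,\cdot)$, $\psi_0:=\psi$ and $\psi_j:=\varphi(2^{-j}\cdot)$ for $j\ge1$. As in \cite{Kr22}, the spaces $B^{s,q}_\Phi(X)$ and $F^{s,q}_\Phi(X)$ consist of those $f\in\cS'(X)$ for which $(2^{js}|\psi_j(D)f|)_{j\ge0}$ has finite norm in $\ell^q(\Phi)$ and in $\Phi(\ell^q)$, respectively. We also put $\chi_0:=\psi(\cdot/2)$ and $\chi_j:=\eta_0(2^{-j}\cdot)$ for $j\geq1$, where $\eta_0\in\cD(\dot\R)$ equals $1$ on $\supp\varphi$.

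We use the following standard facts; see \cite{CMP11,Gr14} for the first three.

(F1) If $M$ is bounded on $\Phi$, there are $\rho>1$ and $C$ such that every $g\in\Phi$ has a \emph{majorant} $w$ with
\[
|g|\le w,\qquad \|w\|_\Phi\le2\|g\|_\Phi,\qquad M_\rho w\le Cw.
\]
This follows from the Rubio de Francia algorithm and the reverse H\"older inequality for $A_1$ weights. In particular, $M_\rho$ is bounded on $\Phi$.

(F2) Put $L^1_\sigma:=L^1((1+|t|)^{-\sigma}\ud t)$. If $M$ is bounded on $\Phi'$, then $M_\rho1_{[0,1]}\in\Phi'$ for some $\rho>1$, so $\Phi\hookrightarrow L^1_\sigma$ with $\sigma=1/\rho<1$. If $M$ is bounded on $\Phi$, then $\Phi\hookrightarrow L^1_2$, because $\|g\|_{L^1_2}\lesssim\inf_{[0,1]}Mg$. In either case $\cS\hookrightarrow\Phi\hookrightarrow\cS'$.

(F3) Let $\Phi$ be admissible and $1<q<\infty$, and let $v$ and $w$ be majorants of nonzero elements of $\Phi$ and $\Phi'$. Then $W:=v^{1-q}w\in A_q$, and $M_\rho$ is bounded on $L^q_W$ for some $\rho>1$. Both $\rho$ and the bound depend only on $\Phi$ and $q$. Moreover, $\Phi\subset\bigcup_{W\in A_2}L^2_W$; see \cite[Theorem 3.1]{Kr22}.

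(F4) Lerner \cite[Theorem 1]{Le04} proved that $\int|gh|\le C\int M^\sharp g\,Mh$ whenever $g,h\in L^1_{loc}$ and $|\{|g|>\lambda\}|<\infty$ for all $\lambda>0$. Here $M^\sharp$ is the Fefferman--Stein sharp maximal operator. Hence $\|g\|_\Phi\lesssim\|M^\sharp g\|_\Phi$ for such $g$ if $M$ is bounded on $\Phi'$.

\section{Symbols and the decay of their kernels}\label{symbols}

In this section and the next, $X$ and $Y$ are arbitrary Banach spaces and $m$ is a general symbol. A \emph{symbol} is a bounded, norm continuous function $\dot\R\to\cL(X,Y)$. It is \emph{local} if its support is bounded.

\subsection{The kernel conditions}
For a local symbol $g$ with kernel $k=\cF^{-1}g$, and for $0\le\alpha\le1$ and $0\le\theta<1$, put
\begin{align*}
\|g\|_\alpha&:=\sup_{|x|,|y^*|\le1}\max\Big\{\int(1+|t|)^\alpha|k(t)x|\ud t,\ \int(1+|t|)^\alpha|k(t)^*y^*|\ud t\Big\},\\
[g]_\theta&:=\sup_t\,(1+|t|)^\theta\|k(t)\|.
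\end{align*}
Clearly $\sup\|g\|\le\|g\|_0$. If $\|g_1\|_0$ and $\|g_2\|_0$ are finite, then
\begin{equation}\label{alg}
\|g_1g_2\|_\alpha\le\|g_1\|_\alpha\|g_2\|_\alpha,\qquad
[g_1g_2]_\theta\le[g_1]_\theta\|g_2\|_0+\|g_1\|_0[g_2]_\theta.
\end{equation}
The first inequality follows from Fubini's theorem. For the second, write
\[
\av{y^*,k_1\ast k_2(t)x}=\int\av{k_1(t-r)^*y^*,k_2(r)x}\ud r
\]
and use $(1+|t|)^\theta\le(1+|t-r|)^\theta+(1+|r|)^\theta$.

Let $\cK^\circ$ be the class of local symbols with $[g]_\theta<\infty$ for all $\theta<1$. Let $\cK$ consist of those $g\in\cK^\circ$ with $\|g\|_\alpha<\infty$ for some $\alpha>0$. A family is \emph{$\cK$-bounded} if $\|\cdot\|_\alpha$ is bounded on it for some $\alpha>0$ and $[\,\cdot\,]_\theta$ is bounded on it for each $\theta<1$. For a symbol $m$ consider the conditions
\begin{align}
&\sup_{\lambda\ne0}\|\eta\,m(\lambda\,\cdot)\|_\alpha<\infty\quad\text{for some $\alpha>0$ and all }\eta\in\cD(\dot\R),\tag{K1}\\
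&\sup_{\lambda\ne0}\,[\eta\,m(\lambda\,\cdot)]_\theta<\infty\quad\text{for all $\theta<1$ and all }\eta\in\cD(\dot\R).\tag{K2}
\end{align}
We write $m\in\fK$ if both hold. It suffices to check them for one $\eta$ which equals $1$ near $\tau=1$. Indeed, any other test function is a finite sum of test functions supported in dilates of $\{\eta=1\}$.

Recall that $X$ has Fourier type $r\in[1,2]$ if $\cF:L^r(X)\to L^{r'}(X)$ is bounded. Every space has Fourier type $1$, and Fourier type passes to the dual. By Bourgain's theorem \cite{Bo88}, a space of nontrivial type has Fourier type $r$ for some $r>1$.

\begin{lemma}\label{mihlin}
Let $m\in\fM_\gamma$. If $X$ and $Y$ have Fourier type $r$ and $\gamma>1/r$, then $m$ satisfies {\rm(K1)}. If $\gamma\ge1$, then $m$ satisfies {\rm(K2)}.
\end{lemma}

\begin{proof}
We may assume that $\gamma<2$. Let $g=\eta\,m(\lambda\,\cdot)$ and let $k$ be its kernel. The function $g(\cdot+h)-2g+g(\cdot-h)$ is $O(|h|^\gamma)$, has support in a fixed compact set for $|h|\le1$, and has kernel $-4\sin^2(ht/2)k(t)$. Taking $h=2^{-l}$ we get
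\[
\|k(\cdot)x\|_{L^{r'}(2^l\le|t|<2^{l+1})}\lesssim2^{-l\gamma}|x|\qquad(l\ge0),
\]
and the same bound for $k(\cdot)^*y^*$. Since $k$ is bounded, H\"older's inequality gives (K1) for $\alpha<\gamma-1/r$. The case $r=1$ gives $\|k(t)\|\lesssim(1+|t|)^{-\gamma}$.
\end{proof}

\begin{lemma}\label{origin}
Let $m\in\fK$ and $\chi\in\cD$. Then $\chi m\in\cK^\circ$. If $m$ is H\"older at the origin, then $\chi m\in\cK$.
\end{lemma}

\begin{proof}
It suffices to take $\chi=\psi=\sum_{j\le0}\varphi(2^{-j}\cdot)$. For $j\le0$, the kernel of $\varphi(2^{-j}\cdot)m$ is bounded by $C2^j(1+2^j|t|)^{-\theta}\le C2^{j(1-\theta)}(1+|t|)^{-\theta}$. Summing over $j$ proves the first claim.

For the second, put $g_j:=\varphi\,(m(2^j\cdot)-m(0))$. Then $\|g_j\|_\alpha\lesssim1$ and $[g_j]_0\lesssim2^{j\kappa}$. Splitting the integrals at $|t|=2^{-j\kappa/(1+\alpha)}$, we obtain for $0<\beta<\alpha$
\[
\|g_j(2^{-j}\cdot)\|_\beta\le2^{-j\beta}\|g_j\|_\beta\lesssim2^{-j\beta}2^{j\kappa(\alpha-\beta)/(1+\alpha)}.
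\]
For small $\beta$ this is summable over $j\le0$, and $\psi m=\psi m(0)+\sum_{j\le0}g_j(2^{-j}\cdot)$.
\end{proof}

\subsection{The inversion lemma}

\begin{lemma}\label{wiener}
Let $\|g\|_\alpha\le K$, where $0<\alpha\le1$. For $\tau_0\neq0$ and $0<\eps\le1$ put $\psi^\eps:=\psi((\cdot-\tau_0)/\eps)$.
\begin{itemize}
\item[(i)] The symbol $g^\eps:=(g-g(\tau_0))\psi^\eps$ satisfies
\[
\|g^\eps\|_{\alpha/2}\le CK\eps^{\alpha/2},\qquad[g^\eps]_\theta\le C(K+[g]_\theta).
\]
\item[(ii)] Let $X=Y$, $g(\tau_0)=I$ and $\eps\le\eps_0(\alpha,K)$. Then $g$ is invertible on $\supp\psi^{\eps/2}$, and
\[
\|\psi^{\eps/2}g^{-1}\|_{\alpha/2}\le C_\eps,\qquad[\psi^{\eps/2}g^{-1}]_\theta\le C_\eps(K+[g]_\theta).
\]
\end{itemize}
The constants do not depend on $g$.
\end{lemma}

\begin{proof}
(i) Translating a symbol multiplies its kernel by a unimodular function, so we may compute with $\tau_0=0$. Put $\phi:=\cF^{-1}\psi$, $\phi_\eps:=\eps\phi(\eps\,\cdot)$ and $\beta:=\alpha/2$. The kernel of $g^\eps$ is $\int k(r)(\phi_\eps(t-r)-\phi_\eps(t))\ud r$ in the strong sense. We have
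\[
\int(1+|t|)^\beta|\phi(t-r)-\phi(t)|\ud t\lesssim\min(|r|,|r|^\beta)\le|r|^\alpha.
\]
By scaling, the same integral for $\phi_\eps$ is $O(\eps^{\alpha-\beta}|r|^\alpha)$. Fubini's theorem gives the first bound. The second follows from \eqref{alg}, since $\|\psi^\eps\|_0+[\psi^\eps]_\theta\lesssim1$.

(ii) Choose $\eps_0$ so that $\|g^\eps\|_\beta\le\frac12$. On $\supp\psi^{\eps/2}$ we have $g=I+g^\eps$, so
\[
\psi^{\eps/2}g^{-1}=\psi^{\eps/2}\sum_{n\ge0}(-g^\eps)^n.
\]
By \eqref{alg}, $\|(g^\eps)^n\|_\beta\le2^{-n}$ and $[(g^\eps)^n]_\theta\le n2^{1-n}[g^\eps]_\theta$ for $n\geq1$. Summing over $n$ completes the proof.
\end{proof}

\section{The extrapolation results}\label{extra}

\subsection{The definition and boundedness of multipliers}

\begin{lemma}\label{maximal}
Let $0<\alpha\le1$ and $1<\rho<\infty$. There are $\theta<1$, $\delta>0$ and $C$ with the following property. Let $g\in\cK$, $\lambda>0$ and $k=\cF^{-1}(g(\cdot/\lambda))$, and put $N(g):=\|g\|_\alpha^{1/\rho'}[g]_\theta^{1/\rho}$. Then, for $|x|,|y^*|\le1$, $h\ge0$ and $R\ge0$,
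\begin{equation}\label{key}
\int_{|r|\ge R}\big(|k(r)x|+|k(r)^*y^*|\big)h(t\pm r)\ud r\le CN(g)(1+\lambda R)^{-\delta}M_\rho h(t).
\end{equation}
Consequently, for integrable $f$ with compact support,
\begin{align}
|k\ast f(t)|&\le CN(g)\big(1+\lambda\operatorname{dist}(t,\supp f)\big)^{-\delta}M_\rho|f|(t),\label{A}\\
\int|k\ast f|\,h&\le CN(g)\int|f|\,M_\rho h.\label{B}
\end{align}
\end{lemma}

\begin{proof}
By scaling let $\lambda=1$. Put $A_l:=\{2^l\le1+|r|<2^{l+1}\}$. On $A_l$, both $|kx|$ and $|k^*y^*|$ have $L^1$ norm at most $2^{-l\alpha}\|g\|_\alpha$ and $L^\infty$ norm at most $2^{-l\theta}[g]_\theta$. Their $L^{\rho'}$ norms there are therefore at most $N(g)2^{-l(\alpha/\rho'+\theta/\rho)}$. Also $\|h(t\pm\cdot)\|_{L^\rho(A_l)}\lesssim2^{l/\rho}M_\rho h(t)$. Choose $\theta$ so that $\delta:=\alpha/\rho'-(1-\theta)/\rho>0$, and sum over $l$. This gives \eqref{key}. Testing $k\ast f(t)$ against $y^*$ gives \eqref{A}, and Fubini's theorem with $x=f(t)/|f(t)|$ gives \eqref{B}.
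\end{proof}

For a local symbol $g$ with kernel $k$ we put
\begin{equation}\label{def}
g(D)f(t):=\lim_{R\to\infty}\int_{-R}^Rk(t-r)f(r)\ud r.
\end{equation}
We use this definition in two settings.
\begin{itemize}
\item[(S1)] $M$ is bounded on $\Phi'$, the symbols belong to $\cK^\circ$, and $\cN(X):=\bigcup_{0<\sigma<1}L^1_\sigma(X)$.
\item[(S2)] $M$ is bounded on $\Phi$, the symbols belong to $\cK$, and $\cN(X)$ consists of the strongly measurable $f$ with $|f|\le w$ for some $w\in A_1$.
\end{itemize}
In both settings $\Phi(X)\subset\cN(X)$, by (F1) and (F2).

\begin{lemma}\label{calculus}
In either setting the limit \eqref{def} exists a.e.\ for $f\in\cN(X)$, the operator $g(D)$ maps $\cN(X)$ into $\cN(Y)$, and $g_1(D)g_2(D)=(g_1g_2)(D)$.
\end{lemma}

\begin{proof}
(S1) Let $0<\sigma<\sigma'<1$ and $\theta=1+\sigma-\sigma'$. Then
\[
\int(1+|t-r|)^{-\theta}(1+|t|)^{-\sigma'}\ud t\lesssim(1+|r|)^{-\sigma}.
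\]
So \eqref{def} converges absolutely, and $g(D):L^1_\sigma(X)\to L^1_{\sigma'}(Y)$ is bounded. The kernels are square integrable in norm, and $k_1\ast k_2$ is the kernel of $g_1g_2$, as one sees by mollifying the symbols. It again decays like $|t|^{-\theta}$ for all $\theta<1$. The product rule follows from Fubini's theorem.

(S2) Choose $\rho>1$ with $M_\rho w\lesssim w$, and put $f_R:=f1_{[-R,R]}$. By \eqref{A}, $k\ast f_R$ converges a.e.\ and $|k\ast f_R|\lesssim w$. By \eqref{B} with $h=1$, the operators act on $L^1$, where the product rule follows by taking Fourier transforms. Apply it to $f_R$, test against a functional, and let $R\to\infty$. Dominated convergence is justified by \eqref{key} with $h=w$.
\end{proof}

The bounds \eqref{A} and \eqref{B} pass to the limit in \eqref{def}.

\begin{proposition}\label{dyadic}
Let $(g_j)$ be $\cK$-bounded with exponent $\alpha$, let $\lambda_j>0$, and put $T_j:=g_j(D/\lambda_j)$.
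\begin{itemize}
\item[(i)] If $M$ is bounded on $\Phi$ or on $\Phi'$, then $\|T_j\|_{\cL(\Phi(X),\Phi(Y))}\le CN(g_j)$, where $C$ and the exponent $\rho$ in $N$ depend only on $\Phi$ and $\alpha$.
\item[(ii)] If $\Phi$ is admissible and $1\le q\le\infty$, then $\|(|T_jf_j|)_j\|_{\Phi(\ell^q)}\lesssim\|(|f_j|)_j\|_{\Phi(\ell^q)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) follows from (F1), together with \eqref{A} in the first case and with \eqref{B} and duality in the second. In the same way, (ii) follows from \eqref{A} for $q=\infty$ and from \eqref{B} for $q=1$.

Let $1<q<\infty$, $G:=(\sum|f_j|^q)^{1/q}$ and $\widetilde G:=(\sum|T_jf_j|^q)^{1/q}$. Let $v$ and $w$ be majorants of $G\in\Phi$ and $h\in\Phi'$, and put $W:=v^{1-q}w$. By \eqref{A} and (F3), $\int\widetilde G^qW\lesssim\int G^qW\le\int vw$. Hence
\[
\int\widetilde G|h|\le\Big(\int\widetilde G^qW\Big)^{1/q}\Big(\int vw\Big)^{1/q'}\lesssim\|G\|_\Phi\|h\|_{\Phi'}.\qedhere
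\]
\end{proof}

Now let $m\in\fK$ and $\E\in\{\Phi,B^{s,q}_\Phi,F^{s,q}_\Phi\}$. Assume that $M$ is bounded on $\Phi'$, or that $M$ is bounded on $\Phi$ and $m$ is H\"older at the origin. By Lemma \ref{origin} we can define
\begin{equation}\label{global}
m(D)f:=\sum_{j\ge0}(\chi_jm)(D)\psi_j(D)f\qquad(f\in\E(X)).
\end{equation}
For $j\ge1$ the $j$-th term has spectrum in $\supp\psi_j$, and by Proposition \ref{dyadic} its $\Phi$-norm is $O(2^{j|s|}\|f\|_{\E(X)})$. Hence the series converges in $\cS'(Y)$, and $m(D):\E(X)\to\cS'(Y)$ is continuous. Lemma \ref{calculus} gives
\begin{equation}\label{local}
\chi(D)m(D)f=(\chi m)(D)\tilde\chi(D)f\qquad(\chi,\tilde\chi\in\cD,\ \tilde\chi=1\text{ on }\supp\chi).
\end{equation}
The definition does not depend on $\E$, and it gives $\cF^{-1}(m\hat f)$ for integrable $f$. By continuity it agrees with the bounded extensions used in \cite{Kr22}.

\begin{corollary}\label{besov}
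Let $m\in\fK$ be H\"older at the origin, $s\in\R$ and $q\in[1,\infty]$. Then $m(D)$ is bounded on $B^{s,q}_\Phi$ if $M$ is bounded on $\Phi$ or on $\Phi'$, and on $F^{s,q}_\Phi$ if $\Phi$ is admissible. For admissible $\Phi$, the condition at the origin may be replaced by the boundedness of $m(D)$ on $\Phi$.
\end{corollary}

\begin{proof}
By \eqref{local}, $\psi_j(D)m(D)f=(\chi_jm)(D)\psi_j(D)f$. Apply Proposition \ref{dyadic}, using Lemma \ref{origin} for $j=0$. For the last statement, note that the term $j=0$ equals $m(D)\psi_0(D)f$.
\end{proof}

\subsection{Extrapolation from an arbitrary admissible space}

\begin{theorem}\label{extrapolation}
Let $m\in\fK$. If $m(D):\Phi(X)\to\Phi(Y)$ is bounded for one admissible $\Phi$, then $m(D):\Psi(X)\to\Psi(Y)$ is bounded for every admissible $\Psi$.
\end{theorem}

\begin{proof}
Put $T:=m(D)$, and let $k_j$ be the kernel of $\varphi(2^{-j}\cdot)m$, $j\in\mathbb Z$. For $f\in L^\infty_c(X)$ we have $Tf=\sum_jk_j\ast f$ in $\cS'(Y)$.

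\emph{Step 1.} Let $I$ be an interval, $t_0\in I$ and $\rho>1$, and let $f\in L^\infty_c(X)$ vanish on $3I$. Then $M_\rho|f|(t)\lesssim\mu:=M_\rho|f|(t_0)$ for $t\in I$. Apply \eqref{A} to $\varphi\,m(2^j\cdot)$ and to $\tau\varphi(\tau)m(2^j\tau)$. On $I$ we obtain
\[
|k_j\ast f|\lesssim\min\{(2^j|I|)^{-\delta}\mu,\ 2^j\|f\|_1\},\qquad|(k_j\ast f)'|\lesssim2^j\mu.
\]
So the series converges uniformly on $I$. Splitting it at $2^j|I|=1$ gives
\begin{equation}\label{osc}
\sup_{t\in I}|Tf(t)-Tf(t_0)|\lesssim\mu,\qquad\sup_I|Tf|\lesssim\mu+\|f\|_1/|I|.
\end{equation}
The second bound shows that $Tf(t)\to0$ as $|t|\to\infty$ for every $f\in L^\infty_c(X)$.

\emph{Step 2.} For $1<p<\infty$, say that $T$ has the property $(L_p)$ if
\[
\av{|Tf|}_I\le C\av{|f|^p}_I^{1/p}
\]
for all intervals $I$ and all bounded $f$ supported in $I$. Boundedness on $L^p$ implies $(L_p)$. Conversely, assume $(L_p)$. Writing $f=f1_{3I}+f1_{\R\setminus3I}$ and using \eqref{osc}, we get $M^\sharp|Tf|\lesssim M_p|f|$. By (F4),
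\begin{equation}\label{CF}
\|Tf\|_{\Psi(Y)}\lesssim\big\|M_p|f|\big\|_\Psi\qquad(f\in L^\infty_c(X))
\end{equation}
for every admissible $\Psi$. In particular, $T$ is bounded on $L^q$ for $p<q<\infty$.

Steps 1 and 2 apply equally to the transposed multiplier $T^\dagger$, with symbol $m(-\tau)^*$. Indeed, the norm of $X^*$ is computed by testing against $x\in X$, so \eqref{key} yields \eqref{A} for the kernels $k_j(-t)^*$.

\emph{Step 3.} Let $h\in\Phi'$ have norm one, and let $w$ be its majorant, so that $M_\rho w\lesssim w$. Put $p:=\rho'$. For $f$ supported in $I$,
\[
\int|f||h|\le|I|\av{|f|^p}_I^{1/p}\av{w^\rho}_I^{1/\rho}\lesssim\av{|f|^p}_I^{1/p}\int_Iw\le2\av{|f|^p}_I^{1/p}\|1_I\|_\Phi.
\]
Thus $\|f\|_{\Phi(X)}\lesssim\av{|f|^p}_I^{1/p}\|1_I\|_\Phi$. Since $\av{|g|}_I1_I\le Mg$, we also have $\|1_I\|_\Phi\|1_I\|_{\Phi'}\lesssim|I|$. Therefore
\[
\av{|Tf|}_I\le|I|^{-1}\|Tf\|_{\Phi(Y)}\|1_I\|_{\Phi'}\lesssim\av{|f|^p}_I^{1/p},
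\]
which is $(L_p)$. By Step 2, $T$ is bounded on $L^q$ for some $q\in(p,\infty)$. By the duality of Fourier multipliers \cite[Section 5.3]{HNVW}, $T^\dagger$ is bounded on $L^{q'}$, and hence on $L^r$ for $q'<r<\infty$ by Step 2. So $T$ is bounded on $L^{r'}$ for all these $r$, and $(L_p)$ holds with $p$ arbitrarily close to $1$. Now \eqref{CF} and (F1) give
\[
\|Tf\|_{\Psi(Y)}\lesssim\|f\|_{\Psi(X)}\qquad(f\in L^\infty_c(X))
\]
for every admissible $\Psi$.

\emph{Step 4.} Let $f\in\Psi(X)$ and $f_n:=f1_{\{|t|\le n,\,|f|\le n\}}$. By (F3), $f_n\to f$ in some $L^2_W(X)$ with $W\in A_2$. By Step 3, $(Tf_n)$ converges in $L^2_W(Y)$. Its limit is $Tf$, by the continuity of $T$ into $\cS'(Y)$. Pass to a subsequence converging a.e.\ and use the Fatou property of $\Psi$.
\end{proof}

The size condition in this theorem is necessary.

\begin{lemma}\label{necessary}
Let $m$ be a symbol. Suppose that $m(D)$ is bounded on Schwartz functions in the norm of $L^p(|t|^\beta\ud t)$ for all $1<p<\infty$ and $0\le\beta<p-1$. Then $m$ satisfies {\rm(K2)}.
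\end{lemma}

\begin{proof}
Fix $\theta<1$ and $p>1/(1-\theta)$, and put $\beta=\theta p$. Since the weight is homogeneous and even, all the operators $m(\lambda D)$ have the same norm. Let $k_\lambda$ be the kernel of $\eta\,m(\lambda\,\cdot)$. Applying $m(\lambda D)$ to $\cF^{-1}\eta\otimes x$ gives $\||t|^\theta k_\lambda x\|_p\lesssim|x|$. The kernels are also uniformly bounded, so $\|(1+|t|)^\theta k_\lambda x\|_p\lesssim|x|$. Finally, $k_\lambda x=\phi\ast k_\lambda x$ for a fixed $\phi\in\cS$. H\"older's inequality gives $(1+|t|)^\theta|k_\lambda(t)x|\lesssim|x|$.
\end{proof}

\section{Maximal regularity of the integro-differential equation}\label{mr}

We return to the notation of the introduction. Put $Z:=Y\times X\times X$ and $\Lambda(\tau)y:=(y,i\tau By,-\tau^2Py)$, so that $m=\Lambda a$. For $\hat c\in\fK$ we define $c\ast u:=\hat c(D)u$ by \eqref{global}, and we write $b(D)u$ for the left side of \eqref{P}.

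We say that \eqref{P} has \emph{$\E$-maximal regularity} if for each $f\in\E(X)$ there is a unique solution $u\in\E(Y)$ with $\Lambda(D)u\in\E(Z)$, and
\begin{equation}\label{estimate}
\|u\|_{\E(Y)}+\|B\partial u\|_{\E(X)}+\|\partial P\partial u\|_{\E(X)}\le C\|f\|_{\E(X)}.
\end{equation}
Then $Au$ and $c\ast u$ also belong to $\E(X)$. For $\E=\Phi$, the estimate \eqref{estimate} follows from the rest by the closed graph theorem.

\begin{proposition}\label{solution}
Assume {\rm(R)}, and let $\hat c$ satisfy {\rm(K1)}. Then $m$ satisfies {\rm(K1)}. It satisfies {\rm(K2)} if and only if, for some $\zeta\in\cD(\dot\R)$ equal to $1$ near $\tau=1$,
\begin{equation}\label{frozen}
\sup_{\lambda\ne0}\,[\zeta\,\hat c(\lambda\,\cdot)a(\lambda)]_\theta<\infty\quad\text{for every }\theta<1.
\end{equation}
In particular, $\hat c\in\fK$ implies $m\in\fK$. If $\hat c$ is H\"older at the origin, then so is $m$.
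\end{proposition}

\begin{proof}
Write $m=(m_0,m_1,m_2)$. For $\lambda,\tau\ne0$ put
\[
G_\lambda(\tau):=b(\lambda\tau)a(\lambda)=Am_0(\lambda)+\tau m_1(\lambda)+\tau^2m_2(\lambda)+\hat c(\lambda\tau)a(\lambda)\in\cL(X).
\]
Then $G_\lambda(1)=I$ and
\begin{equation}\label{factor}
m(\lambda\tau)=\operatorname{diag}(1,\tau,\tau^2)\,m(\lambda)\,G_\lambda(\tau)^{-1}.
\end{equation}
The polynomial part of $G_\lambda$ has uniformly bounded coefficients. Hence $\|\zeta G_\lambda\|_\alpha$ is bounded in $\lambda$, and \eqref{frozen} is equivalent to the boundedness of $[\zeta G_\lambda]_\theta$ for each $\theta<1$. Apply Lemma \ref{wiener}(ii) to $\zeta G_\lambda$ with $\tau_0=1$, taking $\eps$ so small that $\zeta=1$ on $\supp\psi^\eps$. By \eqref{factor}, $m$ satisfies (K1), and it satisfies (K2) if \eqref{frozen} holds.

Conversely, let $m\in\fK$. We have
\[
G_\lambda(\tau)^{-1}=(A+\hat c(\lambda))m_0(\lambda\tau)+\tau^{-1}m_1(\lambda\tau)+\tau^{-2}m_2(\lambda\tau),
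\]
so $(\eta G_\lambda^{-1})_\lambda$ is $\cK$-bounded for every $\eta\in\cD(\dot\R)$. Lemma \ref{wiener}(ii), applied to this family, gives \eqref{frozen}.

The last assertion follows from $a(\tau)-a(\tau')=a(\tau)(b(\tau')-b(\tau))a(\tau')$ and the boundedness of $a$.
\end{proof}

In the next lemma, $\hat c\in\fK$ and $\E\in\{\Phi,B^{s,q}_\Phi,F^{s,q}_\Phi\}$. We assume that $M$ is bounded on $\Phi'$, or that $M$ is bounded on $\Phi$ and $\hat c$ is H\"older at the origin.

\begin{lemma}\label{reduction}
The problem \eqref{P} has $\E$-maximal regularity if and only if {\rm(R)} holds and $m(D):\E(X)\to\E(Z)$ is bounded.
\end{lemma}

\begin{proof}
Assume (R) first, so that Proposition \ref{solution} applies. The identity \eqref{local} also holds for $b$ and $\Lambda$. Let $u\in\E(Y)$ and $f\in\E(X)$, and choose $\chi,\chi',\chi''\in\cD$, each equal to $1$ on the support of the preceding one. If $b(D)u=f$, then Lemma \ref{calculus} gives
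\[
\chi(D)a(D)f=(\chi a)(D)(\chi'b)(D)\chi''(D)u=\chi(D)u.
\]
Thus $u=a(D)f$. In the same way, $u=a(D)f$ implies $b(D)u=f$ and $\Lambda(D)u=m(D)f$. So, under (R), maximal regularity is equivalent to the boundedness of $m(D)$.

It remains to derive (R) from maximal regularity. Fix $\lambda\ne0$, and let $\psi^\eps$ be as in Lemma \ref{wiener}, with $\tau_0=\lambda$ and $\eps<\min(1,|\lambda|)/8$. A function with spectrum in $\supp\psi^\eps$ meets at most three dyadic blocks. Its $\E$-norm is therefore equivalent to its $\Phi$-norm multiplied by $(1+|\lambda|)^s$, where $s=0$ if $\E=\Phi$. The constants do not depend on $\lambda$ or $\eps$. Hence \eqref{estimate} holds in $\Phi$, uniformly, for solutions with such spectrum. Moreover, by Lemma \ref{wiener}(i) and Proposition \ref{dyadic}(i), the operators
\[
\big((b-b(\lambda))\psi^\eps\big)(D)\quad\text{and}\quad\big((\Lambda-\Lambda(\lambda))\psi^\eps\big)(D)
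\]
tend to $0$ in norm on the $\Phi$-spaces as $\eps\to0$.

Put $e_\eps:=\cF^{-1}\psi^{\eps/2}$. Apply \eqref{estimate} to $u=e_\eps\otimes y$ and $f=b(D)u$, divide by $\|e_\eps\|_\Phi$, and let $\eps\to0$. We get
\begin{equation}\label{below}
|\Lambda(\lambda)y|\le C|b(\lambda)y|\qquad(y\in Y),
\end{equation}
with $C$ independent of $\lambda$. So $b(\lambda)$ is injective and has closed range.

Let $x^*$ annihilate this range, let $x\in X$, and let $u$ be the solution for $f=e_\eps\otimes x$. Then $\psi^\eps(D)u$ is also a solution. By uniqueness $u=\psi^\eps(D)u$, and so $\|u\|_{\Phi(Y)}\lesssim|x|\|e_\eps\|_\Phi$. Applying $x^*$ to
\[
f=b(\lambda)u+\big((b-b(\lambda))\psi^\eps\big)(D)u
\]
gives $|x^*(x)|\le o(1)|x^*||x|$ as $\eps\to0$. Thus $x^*=0$, and $b(\lambda)$ is invertible. Now \eqref{below} is (R).
\end{proof}

\begin{theorem}\label{main}
Let $\hat c\in\fK$.
\begin{itemize}
\item[(i)] The following assertions are equivalent.
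\begin{itemize}
\item[(a)] The problem \eqref{P} has $\Phi$-maximal regularity for some admissible $\Phi$.
\item[(b)] Condition {\rm(R)} holds and $m$ is an $L^2$-multiplier.
\item[(c)] The problem \eqref{P} has $\E$-maximal regularity for every
\[
\E\in\{\Phi,\,B^{s,q}_\Phi,\,F^{s,q}_\Phi:\ \Phi\text{ admissible},\ s\in\R,\ q\in[1,\infty]\}.
\]
\end{itemize}
\item[(ii)] Suppose in addition that $\hat c$ is H\"older at the origin, and let $s\in\R$ and $q\in[1,\infty]$. Let $\E=F^{s,q}_\Phi$ with $\Phi$ admissible, or let $\E=B^{s,q}_\Phi$ with $M$ bounded on $\Phi$ or on $\Phi'$. Then \eqref{P} has $\E$-maximal regularity if and only if {\rm(R)} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). By Lemma \ref{reduction}, (R) holds and $m(D)$ is bounded on $\Phi$. By Proposition \ref{solution}, $m\in\fK$, so Theorem \ref{extrapolation} gives (b). Under (b), Theorem \ref{extrapolation} and Corollary \ref{besov} show that $m(D)$ is bounded on all the spaces in (c), and Lemma \ref{reduction} applies. Trivially (c) implies (a).

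Part (ii) follows from Lemma \ref{reduction}, Proposition \ref{solution} and Corollary \ref{besov}.
\end{proof}

\begin{corollary}\label{cor}
Theorem \ref{main} applies in each of the following cases.
\begin{itemize}
\item[(i)] $X$ is arbitrary and $\hat c\in\fM_\gamma$ for some $\gamma>1$.
\item[(ii)] $X$ has nontrivial type and $\hat c\in\fM_1$.
\item[(iii)] $X$ is arbitrary and $\hat c=\sum_{l=1}^n\hat c_l\,C_l$, with scalar $\hat c_l\in\fM_1$ and $C_l\in\cL(Y,X)$.
\end{itemize}
\end{corollary}

\begin{proof}
Use Lemma \ref{mihlin}. In (i) take $r=1$. In (ii), $Y$ is isomorphic to a subspace of $X\times X$, so both spaces have some Fourier type $r>1$. In (iii), apply the lemma to each $\hat c_l$ with $r=2$.
\end{proof}

For rougher symbols we have an exact criterion. By Lemma \ref{mihlin} it applies to $\hat c\in\fM_\gamma$ whenever $X$ has Fourier type $r$ and $\gamma>1/r$. In Hilbert spaces this means $\gamma>\frac12$.

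\begin{theorem}\label{criterion}
Let $\hat c$ satisfy {\rm(K1)}. Assume that {\rm(R)} holds and that $m$ is an $L^2$-multiplier. Consider the estimate \eqref{estimate} for $f\in\cS(X)$ and $u=a(D)f$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] It holds in every admissible $\Phi$.
\item[(b)] It holds in $L^p(|t|^\beta\ud t)$ for all $1<p<\infty$ and $0\le\beta<p-1$.
\item[(c)] The memory term satisfies \eqref{frozen}.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Lemma \ref{necessary} and Proposition \ref{solution} show that (b) implies (c). Under (c) we have $m\in\fK$, and Theorem \ref{extrapolation} gives (a).
\end{proof}

\begin{remark}
(a) Suppose that $\tau a(\tau)$ is bounded in $\cL(X)$ in Theorem \ref{main}. Since $\lambda\tau a(\lambda\tau)=\tau\,\lambda a(\lambda)G_\lambda(\tau)^{-1}$, this symbol belongs to $\fK$. Hence $\partial u\in\E(X)$ in the Besov and Triebel--Lizorkin cases. The estimate for $\partial u$ holds in all admissible $\Phi$ as soon as it holds in one of them. Strong solutions are then obtained as in \cite[Lemma 5.2]{Kr22}.

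(b) The class of spaces $\Phi$ in Theorem \ref{main}(i) cannot be enlarged. For $X=\C$, $B=P=0$, $A=2$ and $\hat c=\operatorname{sgn}$ we have $a=(2-\operatorname{sgn})/3$. So \eqref{estimate} is the boundedness of the Hilbert transform on $\Phi$, which forces admissibility by a theorem of Rutsky \cite{Ru18}.
\end{remark}

\section{A particular form of the equation and optimality}\label{cases}

All our counterexamples concern the first-order problem
\begin{equation}\label{P1}
\partial u+u+c\ast u=f.
\end{equation}
We say that \emph{the estimate fails in $\E$} if \eqref{estimate} is violated for Schwartz data $f$ and $u=a(D)f$. This statement does not depend on how $c\ast u$ is extended to $\E$.

\begin{theorem}\label{sharp}
\leavevmode
\begin{itemize}
\item[(i)] Let $X\ne\{0\}$ and $0<\gamma<1$. There is a scalar $c\in L^1$ with $\hat c\in C^\gamma_c$ such that \eqref{P1} has $L^p$-maximal regularity for all $p$, but the estimate fails in the admissible space $L^p(|t|^{\gamma p}\ud t)$ for every $p\in(\frac1{1-\gamma},\infty)$.
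\item[(ii)] Let $X$ have trivial type. There is $\hat c\in C^1_c(\R;\cL(X))$ such that {\rm(R)} holds, but the estimate fails in every $B^{s,q}_{L^1}$.
\item[(iii)] There are a reflexive space $X$ and $\hat c\in C^1_c(\R;\cL(X))$ such that \eqref{P1} has $L^2$-maximal regularity, but the estimate fails in $L^p$ for every $p\in(1,\infty)\setminus\{2\}$.
\item[(iv)] Let $1<p<2$. There are a Hilbert space $X$ and a symbol $\hat c\in C^\infty(\dot\R;\cL(X))$ such that $\hat c(D)$ is bounded on every admissible space and \eqref{P1} has $L^2$-maximal regularity, but the estimate fails in $L^p$.
\end{itemize}
\end{theorem}

Parts (i) and (ii), together with Corollary \ref{cor}, give the threshold stated in the introduction. In (iv), $\hat c$ satisfies (K2) by Lemma \ref{necessary}, and hence \eqref{frozen}. So (K1) cannot be omitted from Theorem \ref{main} or from Theorem \ref{criterion}.

The obstruction in (ii) is the known failure of absolute summability of Fourier coefficients of $C^1$ functions with values in a space of trivial type \cite{Ko91,ABB04}. In (iii) and (iv) we turn a kernel operator into a symbol by conjugating it with modulations, a device familiar from the theory of off-diagonal decay \cite{Ba90}.

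\begin{proof}
In each case $\hat c(\tau)=(1+i\tau)g(\tau)$, where $g$ and $h$ are local symbols with $(I+g)^{-1}=I+h$. Then $b=(1+i\tau)(I+g)$, condition (R) holds, and
\[
\partial u+u=f+h(D)f.
\]
If $g$ and $h$ are $L^p$-multipliers, then \eqref{P1} has $L^p$-maximal regularity. If $h(D)$ is unbounded on Schwartz functions in the norm of $\E$, then the estimate fails in $\E$.

\smallskip
(i) Put $h(\tau):=\delta\psi(\tau)\sum_{n\ge1}2^{-n\gamma}e^{-i2^n\tau}$, with $\delta>0$ so small that $\|\cF^{-1}h\|_1<1$. Then $g$ and $h$ belong to $C^\gamma_c\cap\cF L^1$. With $\phi=\cF^{-1}\psi$,
\[
\cF^{-1}h(2^n+t)=\delta2^{-n\gamma}\phi(t)+O(2^{-n})\qquad(|t|\le1).
\]
Thus $\cF^{-1}h\notin L^p(|t|^{\gamma p}\ud t)$. But $h(D)f=\cF^{-1}h\otimes x$ for $f=\cF^{-1}\chi_0\otimes x$.

\smallskip
(ii) By the Maurey--Pisier theorem \cite[Section 7.3]{HNVW}, $X$ contains the spaces $\ell^1_N$ uniformly. Let $\omega\in\cD(-\frac12,\frac12)$ have integral one, and put
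\[
\zeta_N:=1_{[-1/2,1/2]}\ast N\omega(N\,\cdot),\qquad v_N(\tau):=\tfrac1N\big(\zeta_N(\tau-l/N)\big)_{l=1}^N\in\ell^1_N.
\]
The functions $v_N$ are supported in $[-1,2]$. They are bounded in $C^1$, because $|\zeta_N'|\lesssim N$ and at most four coordinates of $v_N'(\tau)$ are nonzero. On the other hand,
\[
|\cF^{-1}v_N(t)|_{\ell^1_N}=|\cF^{-1}\zeta_N(t)|\to\frac{|\sin(t/2)|}{\pi|t|},
\]
so $\|\cF^{-1}v_N\|_1\to\infty$. By the closed graph theorem there is $v\in C^1_c(\R;X)$ with $\cF^{-1}v\notin L^1(X)$. We may assume that $\sup|v|<1$.

Choose unit vectors $x_0,x_0^*$ with $x_0^*(x_0)=1$, and put $h(\tau)x:=x_0^*(x)v(\tau)$. Then $g\in C^1_c$. For $f=\cF^{-1}\chi_0\otimes x_0$ we get $h(D)f=\cF^{-1}v$. This function has compact spectrum and is not integrable, so it belongs to no $B^{s,q}_{L^1}(X)$.

\smallskip
For (iii) and (iv), fix $\zeta\in\cD(\frac12,2)$ with $0\le\zeta\le1$, and a nonzero $\phi\in\cS$ with $\zeta=1$ on $\supp\hat\phi$. Let $S$ be an operator on functions of a variable $x$, which ranges over a bounded set of integers or a bounded interval. Put
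\[
\widehat S(\tau):=e^{-i\tau x}Se^{i\tau x},\qquad(Jv)(t)(x):=v(x)\phi(t-x).
\]
Since $\cF(Jv)(\tau)=\hat\phi(\tau)e^{-i\tau x}v$, we have
\begin{equation}\label{intertwine}
\widehat S(D)J=JS,\qquad\zeta(D)J=J.
\end{equation}

(iii) We first construct matrices $S_n$, $n\ge2$, with
\begin{equation}\label{matrices}
|S_n(x,y)|\le\frac2{1+|x-y|},\qquad\|S_n\|_{\ell^2\to\ell^2}\le1,\qquad\|S_n\|_{\ell^p\to\ell^p}\gtrsim_p n^{|1/2-1/p|}.
\end{equation}
For $1\le l\le n$, divide $\{0,\dots,n2^n-1\}$ into consecutive blocks of length $n2^l$. Let $E_l$ average over these blocks, and let $r_l$ equal $1$ on their left halves and $-1$ on their right halves. Define
\[
Vv(x):=\sum_{l=1}^ne^{2\pi ilx/n}E_l(r_lv)(x).
\]
The $l$-th term contributes to the entry $V(x,y)$ only if $n2^l\ge1+|x-y|$, and then it contributes $(n2^l)^{-1}$ in modulus. This gives the first bound. On each block of length $n$ the functions $E_l(r_lv)$ are constant and the exponentials are orthogonal. Hence, by Bessel's inequality for the Haar system,
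\[
\|Vv\|_2^2=\sum_l\|E_l(r_lv)\|_2^2\le\|v\|_2^2.
\]
For $v=\sum_lr_l$ we have $E_l(r_lv)=1$, so $Vv=n1_{n\mathbb Z}$ and $\|Vv\|_p=n2^{n/p}$. By Khintchine's inequality, $\|v\|_p\lesssim n^{1/2}(n2^n)^{1/p}$. Thus $\|V\|_{\ell^p\to\ell^p}\gtrsim n^{1/2-1/p}$, and the block diagonal matrix $S_n:=V\oplus V^*$ satisfies \eqref{matrices}.

Let $N_n$ be the size of $S_n$, and regard $\widehat S_n(\tau)$ as an operator $\ell^1_{N_n}\to\ell^\infty_{N_n}$. Its norm is the largest modulus of an entry, so $\|\widehat S_n(\tau)\|\le2$ and $\|\widehat S_n'(\tau)\|\le2$. By Plancherel's theorem and the inclusions $\ell^1\subset\ell^2\subset\ell^\infty$, the multiplier $\widehat S_n(D):L^2(\ell^1)\to L^2(\ell^\infty)$ is a contraction. Further,
\[
\|Jv\|_{L^p(\ell^1)}\lesssim\|v\|_{\ell^p}\lesssim\|Jv\|_{L^p(\ell^\infty)}.
\]
The first bound is Schur's test, and the second follows by integrating over the intervals $|t-x|<\frac12$. By \eqref{intertwine}, the norm of $(\zeta\widehat S_n)(D):L^p(\ell^1)\to L^p(\ell^\infty)$ is at least a constant times $n^{|1/2-1/p|}$.

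Let $X$ be the $\ell^2$-sum of the spaces $\ell^1_{N_n}\oplus\ell^\infty_{N_n}$, which is reflexive, and put
\[
h(\tau)(v_n,v_n')_n:=\zeta(\tau)\big(0,(\log n)^{-1}\widehat S_n(\tau)v_n\big)_n.
\]
The factors $(\log n)^{-1}$ make $h$ a limit in $C^1$ of its finite sections, so $h\in C^1_c$. Since $h^2=0$, we have $g=-h$. The operator $h(D)$ is bounded on $L^2(X)$ by Fubini's theorem, and it is unbounded on $L^p(X)$ for $p\ne2$.

\smallskip
(iv) For $n\geq3$ let $H_n:=L^2(1,n)$ and $S_nv(x):=x^{-1}\int_1^xv$. By Hardy's inequality, $\|S_n\|\le2$. We have
\[
\widehat S_n(D)f(t,x)=\frac1x\int_1^xf(t-x+y,y)\ud y.
\]
Put $F_r(y):=f(r+y,y)1_{(1,n)}(y)$. Then $|\widehat S_n(D)f(r+x,x)|\le MF_r(x)$. For $w\in A_2$, Muckenhoupt's theorem gives
\begin{align*}
\|\widehat S_n(D)f\|_{L^2_w(H_n)}^2&\le\iint(MF_r(x))^2w(r+x)\ud x\ud r\\
&\lesssim\iint|F_r(y)|^2w(r+y)\ud y\ud r=\|f\|^2_{L^2_w(H_n)}.
\end{align*}
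The constant depends only on an upper bound for $[w]_{A_2}$.

Let $X$ be the Hilbert sum of the spaces $H_n$, and put
\[
\delta:=1/p'<\tfrac12,\qquad g(\tau):=-\delta\bigoplus_n\zeta(4^n\tau)\widehat S_n(4^n\tau).
\]
The summands have disjoint supports, so $g$ is smooth on $\dot\R$. Also $\sup\|g\|\le2\delta<1$, so $g$ and $h$ are $L^2$-multipliers by Plancherel's theorem. Since $[w]_{A_2}$ is invariant under dilations, the operators $g(D)$ and $\hat c(D)$ are bounded on $L^2_w(X)$, uniformly for bounded $[w]_{A_2}$. By \cite[Theorem 3.1]{Kr22}, such bounds imply boundedness on every admissible space.

Suppose that $h(D)$ were bounded on $L^p(X)$. Restrict it to $H_n$ and dilate. By \eqref{intertwine}, applied to $(I-\delta S_n)^{-1}$, we would have
\[
\|J(I-\delta S_n)^{-1}v\|_{L^p(H_n)}\lesssim\|Jv\|_{L^p(H_n)}
\]
uniformly in $n$. A direct computation gives
\[
(I-\delta S_n)^{-1}v(x)=v(x)+\delta x^{\delta-1}\int_1^xy^{-\delta}v(y)\ud y.
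\]
Take $v=1_{(1,2)}$. Then $\|Jv\|_{L^p(H_n)}$ does not depend on $n$, whereas
\[
|J(I-\delta S_n)^{-1}v(t)|_{H_n}\gtrsim t^{\delta-1}=t^{-1/p}\qquad(2\le t\le n-1).
\]
Letting $n\to\infty$ gives a contradiction.
\end{proof}

\begin{remark}
For an arbitrary space of trivial type, the failure at $\gamma=1$ has been shown in $B^{s,q}_{L^1}$, that is, for part (ii) of Theorem \ref{main}. The failure of part (i) at $\gamma=1$ has been shown only for the space in Theorem \ref{sharp}(iii). We do not know whether part (i) fails at $\gamma=1$ on every space of trivial type.
\end{remark}

\end{document}
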